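\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,palatino,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\KL}{\operatorname{KL}}

\title{A Linear Speed-Up for Every Task under User-Level Local Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the value of additional samples under \emph{user-level} local differential privacy (LDP), where one privacy budget covers all $m$ samples of a user. For distribution learning, mean estimation and uniformity testing, tailored protocols show that $m$ samples per user can replace $m$ times more users. It was open whether this holds in general: the known generic transformations need each user to hold enough data to solve the problem alone.

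We prove that it does. For $\eps\le1$, \emph{every} sequentially interactive $\eps$-LDP protocol with $N$ single-sample users and a $b$-bit output can be simulated, on every input distribution, by a user-level $\eps$-LDP protocol with $\tilde O(N/m+b/\eps^2)$ users. Both terms are necessary, and the hidden logarithms do not depend on the data domain. The simulation extends to users with unequal numbers of samples. It can also be carried out with just one additional round of interaction, and we show that this round cannot be avoided.
\end{abstract}

\section{Introduction}

We consider a server that wants to solve some statistical task about an unknown distribution $\p$, with the help of $n$ users who each hold $m$ independent samples from it. The users do not trust the server, so their messages must satisfy local differential privacy~\cite{War65,KLNRS11}. Most of what is known concerns the \emph{item-level} case $m=1$. In applications, a phone or a browser records many observations about the same person, and the guarantee should be \emph{user-level}: a message must reveal little even about a change in all $m$ samples.

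Keeping one sample per user is private, but wasteful. Splitting the privacy budget among the samples does no better. Even so, several problems have turned out to admit protocols in which $n$ users with $m$ samples perform like $nm$ users with one. This was shown for distribution learning by Acharya, Liu and Sun~\cite{ALS23}, for mean and density estimation by Kent, Berrett and Yu~\cite{KBY24}, and for uniformity testing by Canonne, Gentle and Singhal~\cite{CGS26}. Each of these results has its own protocol and its own analysis.

\begin{framed}\itshape
\noindent Is there a general principle behind these results? Can every item-level protocol be run with $m$ times fewer users, if each user holds $m$ samples?
\end{framed}

Versions of this question appear in~\cite{KBY24,ZSF24}. Ghazi et al.~\cite{GKK23} ask for a generic transformation in the local model when users have few samples. One obstruction is known: a private message carries $O(\eps^2)$ bits of information, so a $b$-bit answer may need $\Omega(b/\eps^2)$ users however large $m$ is~\cite{KBY24}. The issue is whether there are others. A protocol may learn a great deal about $\p$ on its way to a short answer, and may use what it has learned to choose its next question. A much smaller population cannot pass all of that information to the server.

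Users also differ in how much data they have. Canonne, Gentle and Singhal close their paper by asking for general results in that setting.

\begin{framed}\itshape
\noindent If user $i$ holds $m_i$ samples, how many single-sample users is the population worth?
\end{framed}

\subsection{Overview of our Results and Techniques}

Throughout, $\eps\in(0,1]$, and protocols are sequentially interactive: each user speaks once, after seeing the earlier messages. One protocol \emph{$\beta$-simulates} another if, for every $\p$, their outputs are within total variation distance $\beta$. We take $\beta\in(0,1/3]$ and write $L=\ln(n/\beta)$. Our main result is that, up to powers of $L$, the length of the answer is the only obstruction.

\begin{theorem}[Linear speed-up; see Theorem~\ref{thm:general}]\label{thm:main}
Let $\Pi$ be an item-level $\eps$-LDP protocol with $N$ users and at most $2^b$ possible outputs. Then $\Pi$ is $\beta$-simulated by a user-level $\eps$-LDP protocol with $n$ users, each holding $m$ samples, whenever
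\[
n\ \ge\ C\left(\frac{N L^3}{m}+\frac{b+L^2}{\eps^2}\right),
\]
where $C$ is an absolute constant. If $n<N$, each user sends a single bit.
\end{theorem}

The theorem assumes nothing about the domain, the distribution or the task. It needs only the description of $\Pi$. The simulation is information-theoretic, and we make no claim about its running time. Here are three consequences, for constant error probability.

\begin{corollary}\label{cor:apps}
Under user-level $\eps$-LDP with $m$ samples per user:
\begin{enumerate}
\item[(a)] Every testing problem that $N$ item-level users can solve can be solved by $\tilde O(N/m+1/\eps^2)$ users.
\item[(b)] Every algorithm that makes $T\ge2$ adaptive statistical queries of tolerance $\tau$, and has a $b$-bit output, can be run with $\tilde O\big(\frac{T\log T}{m\tau^2\eps^2}+\frac{b}{\eps^2}\big)$ users.
\item[(c)] Given $k\ge2$ distributions, $\tilde O\big(\frac{k}{m\alpha^2\eps^2}+\frac{\log k}{\eps^2}\big)$ users suffice to select one whose total variation distance to $\p$ is at most $9\,\mathrm{OPT}+\alpha$, where $\mathrm{OPT}$ is the smallest of the $k$ distances. This is optimal up to logarithmic factors when $m\le1/(9\alpha^2)$.
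\end{enumerate}
\end{corollary}

In (b) there can be far fewer users than queries, which no query-by-query simulation can achieve. Theorem~\ref{thm:main} also applies to the domain $\cX^{m'}$. So at any batch size $m'$, multiplying the batch size by $m$ divides the number of users by $m$, up to logarithms, until the floor $b/\eps^2$ is reached.

The answer to the second question is a simple rule: \emph{set aside the $\tilde O(b/\eps^2)$ users with the most data, and count the samples that remain.}

\begin{theorem}[Informal version of Theorem~\ref{thm:general} and Proposition~\ref{prop:coin}]
A population can simulate every $N$-user item-level protocol with a $b$-bit output if it still holds $\tilde\Omega(N)$ samples after its $\tilde O(b/\eps^2)$ largest datasets are removed. Conversely, already for testing the bias of a coin, it must hold $\Omega(N)$ samples after its $\Theta(1/\eps^2)$ largest datasets are removed.
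\end{theorem}

Since interaction is costly in practice, we also determine how much of it the speed-up needs.

\begin{theorem}[Informal version of Theorems~\ref{thm:rounds} and~\ref{thm:nonint}]
An $R$-round item-level protocol can be simulated in $R+1$ rounds by $\tilde O(N/m+(R+b)/\eps^2)$ users. The additional round is necessary for $R=1$. There is a testing problem, solved non-interactively by $N$ item-level users, for which non-interactive user-level protocols need $\Omega(N/\log N)$ users even when $m$ is as large as $N/\mathrm{polylog}(N)$.
\end{theorem}

For that problem and that value of $m$, two rounds bring the number of users down to $\mathrm{polylog}(N)$.

\paragraph{A transcript that only the users know.}
The server in our simulation never learns the transcript of $\Pi$. The users do. Someone who holds $m$ samples can predict the law of a private message up to Kullback--Leibler divergence $O(\eps^2/m)$. They can therefore predict the law of a \emph{block} of about $m/\eps^2$ consecutive messages up to constant divergence. With correlated sampling, a short hash is then enough to tell them which block was drawn. We use $\tilde O(1/\eps^2)$ users to draw each block and publish its hash. Later users rebuild the transcript from the hashes and their own data. There are about $N\eps^2/m$ blocks, which gives the term $N/m$. A last group of users tells the server the output.

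\paragraph{Why a majority vote fails.}
The difficulty lies in drawing the block. Without privacy, one user could draw it and announce the hash. With privacy, many users must announce the same hash, so they must first agree on the block. The obvious approach is to let each user propose a block by correlated sampling and to take a vote. With blocks of length $\delta^2m/\eps^2$, two users disagree with probability about $\delta$, and the law of the winner may be biased by that much. These biases accumulate. Taking $\delta$ below the inverse of the number of blocks forces $m\gtrsim N\eps^2$, the regime in which one user could do all the work. We need a vote with negligible bias among users who disagree noticeably.

\paragraph{Voting on heights.}
We draw candidate blocks from a public Poisson process. Each candidate has a \emph{height}, which depends on its likelihood under $\p$. The heights are independent of the blocks themselves, so any rule that looks only at true heights selects an exact sample. Users do not know these heights. However, we construct an estimate of the log-likelihood of a block whose bias is exponentially small in $m$, and the law of a private bit depends only on the \emph{mean} of the number it encodes. Each user encodes the estimated height of their candidate in one bit. For candidates well inside a fixed window of heights, the resulting bits behave as if every user knew the true height. The same bits expose the candidates near the edges of the window, where users disagree, and these are never selected.

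\subsection{Prior work}

User-level LDP has been studied for mean estimation and convex optimization~\cite{GDD22,BS23,KBY24,ZSF24}, distribution learning~\cite{ALS23}, and uniformity testing~\cite{CGS26}. Pla, Richard and Vono~\cite{PRV24} treat mean estimation with unequal sample sizes. For particular problems, these protocols are more efficient than ours and may save logarithmic factors. The gain from multiple samples can also be more than linear, as it is for sparse means~\cite{KBY24}; our theorem gives a guarantee common to all tasks. Some restriction on $\eps$ is needed. For learning over $k$ symbols with $1<\eps<\ln k$, the item-level complexity falls as $e^{-\eps}$, while for $m\ge k$ and small error the user-level complexity falls only as $1/\eps$~\cite{ALS23}.

The closest generic results are those of Ghazi, Kumar and Manurangsi~\cite{GKM21} and Bun et al.~\cite{BGH23}. They use correlated sampling to make users agree on an answer, and require each user to have enough samples to solve the task. For users with few samples, Ghazi et al.~\cite{GKK23} give a transformation in the \emph{central} model that saves a factor of about $\sqrt m$, and leave the local model open.

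We build on several known ideas. Sending a hash of a correlated sample to a receiver with an approximate prior is the compression method of Braverman and Rao~\cite{BR11}. Our Poisson process is the one used in the Poisson matching lemma of Li and Anantharam~\cite{LA21}. Correlating private bits with public random signs is standard for locally private heavy hitters~\cite{BS15}. The new ingredient is the unbiased vote, which lets these tools be chained over many blocks when no single user can be heard.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:trial} shows how to draw one block, and Section~\ref{sec:sim} assembles blocks into the full simulation. Section~\ref{sec:lower} contains the lower bounds. The construction of the log-likelihood estimator is in Appendix~\ref{app:est}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The data domain $\cX$ is an arbitrary measurable space. For a distribution $\q$ on $\cX$ and a function $w$, we write $\q[w]=\E_{x\sim\q}\,w(x)$. We let $\|X\|_r=(\E|X|^r)^{1/r}$, and $\tilde O(x)$ stands for $O(x\log^{O(1)}(2+x))$. The function $\clip$ projects a real number onto $[-4,4]$.

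\subsection{Differential Privacy}

\begin{definition}
A \emph{protocol} with $n$ users consists of a public random seed $U$, channels $W_1,\dots,W_n$ with messages in $\mathbb N$, and an output map. User $i$ holds $X_i\sim\p^{\otimes m_i}$, independent of the seed and of the other users' data, and sends $Y_i\sim W_i(\cdot\mid X_i,U,Y_{<i})$. The output is a function of $(U,Y_1,\dots,Y_n)$. The protocol is (user-level) \emph{$\eps$-LDP} if
\[
W_i(y\mid x,u,y_{<i})\le e^{\eps}\,W_i(y\mid x',u,y_{<i})
\]
for all $i,y,u,y_{<i}$ and all $x,x'\in\cX^{m_i}$. It is \emph{item-level} if every $m_i=1$.
\end{definition}

The numbers $m_i$ are public. A protocol has \emph{$R$ rounds} if its users are split into $R$ consecutive sets, and each channel depends only on messages from earlier sets. It is \emph{non-interactive} if $R=1$.

Put $\rho=\eps/3$. To \emph{privately send} a number $\sigma\in[-1,1]$ is to send a bit $Z\in\{\pm1\}$ with mean $\rho\sigma$. This is randomized response. It is $\eps$-LDP however $\sigma$ was computed, because $(1+\rho)/(1-\rho)\le e^\eps$.

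\subsection{Useful Probability Tools}

By Hoeffding's inequality, an average of $G$ independent $\pm1$ variables exceeds its mean by $t$ with probability at most $e^{-Gt^2/2}$. By Chernoff's bound, a sum of independent $[0,B]$-valued variables with total mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/(8B)}$. We use the mapping and marking theorems for Poisson processes~\cite{Kin93}, and the following moment bound.

\begin{lemma}[\cite{Rio09}]\label{lem:mart}
If $D_1,\dots,D_k$ are martingale differences and $r\ge2$, then $\|\sum_j D_j\|_r^2\le (r-1)\sum_j\|D_j\|_r^2$.
\end{lemma}

\section{One Block via Poisson Darts}\label{sec:trial}

A \emph{block} is an item-level $\eps$-LDP protocol with $B$ users and no seed. The law of its transcript on samples from $\q$ is
\[
P_\q(y)=\prod_{j=1}^B\q[w^y_j],\qquad\text{where } w^y_j(x)=W_j(y_j\mid x,y_{<j}).
\]
By privacy, each $w_j^y$ is either identically zero, or positive with all its values within a factor $e^\eps$ of each other. Hence the support $\cY\subseteq\mathbb N^B$ of $P_\q$ does not depend on $\q$. For $y\in\cY$, let $\ell(y)=\ln P_\p(y)$.

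In this section, users with $4M$ samples each will draw a transcript from $P_\p$. We fix a confidence parameter $\Lambda\ge1$ and assume
\begin{equation}\label{eq:params}
M\ge9\Lambda,\qquad B\le\frac{M}{4\cdot10^6\,\Lambda^2\eps^2}.
\end{equation}

\subsection{Estimating the likelihood of a block}

Let $\hat\p$ be the empirical distribution of a user's first $M$ samples, and let $\tilde\ell(y)=\ln P_{\hat\p}(y)$. This plug-in estimate is accurate, but too biased for our purposes. The next lemma corrects it with the remaining samples. We prove it in Appendix~\ref{app:est}.

\begin{lemma}[A nearly unbiased log-likelihood]\label{lem:est}
Assume~\eqref{eq:params}. There is an estimator $\hat\ell(y)$, computed from the description of the block and $4M$ samples, with the following properties for every $\p$. For $y\in\cY$, define
\begin{align*}
\Delta(y)&=\max\{|\tilde\ell(y)-\ell(y)|,\ |\hat\ell(y)-\ell(y)|\},\\
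\eta(y)&=\E\big[\Delta(y)\ind{\Delta(y)>0.1}\big]+\E\big|\E[\hat\ell(y)\mid\hat\p]-\ell(y)\big|,
\end{align*}
where the expectations are over the samples. If $Y\sim P_\p$ is independent of the samples, then
\[
\Pr[\Delta(Y)>0.1]\le e^{-2\Lambda},\qquad
\E\left[\left(\frac{P_{\hat\p}(Y)}{P_\p(Y)}\right)^2\right]\le2,\qquad
\E\,\eta(Y)\le e^{-\Lambda}.
\]
\end{lemma}

\subsection{The trial}

A \emph{trial} has $G=\lceil3\cdot10^4\Lambda/\eps^2\rceil$ \emph{speakers}, who each send one bit. Any other user may act as a \emph{listener}, who sends nothing and tries to recover the block.

\begin{framed}
\noindent\textbf{Algorithm 1: one trial.}
\begin{enumerate}
\item \emph{Seed.} For each $y\in\mathbb N^B$, draw an independent Poisson process on $\mathbb R$ with intensity $\frac1{25}e^u\,du$. Each point $u$ gives a \emph{dart} $d=(y,u)$ with \emph{label} $y$. Every dart receives independent uniform \emph{signatures} $h(d),h'(d)\in\{\pm1\}^G$. Darts with $y\notin\cY$ are ignored.
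\item \emph{Lists.} Each speaker or listener $i$ uses their own samples to form
\[
\cL_i=\{(y,u):|u-\tilde\ell_i(y)|\le3\},
\]
and sets $\hat s_i(d)=u-\hat\ell_i(y)$ for $d=(y,u)$.
\item \emph{Speakers.} If $\cL_i$ consists of a single dart $d$, speaker $i$ sets
\[
\sigma_i=\tfrac12h_i(d)+\tfrac18h_i'(d)\clip(\hat s_i(d)).
\]
Otherwise $\sigma_i=0$. The speaker privately sends $\sigma_i$ as a bit $Z_i$.
\item \emph{Scores.} For any dart $d$, let
\[
F(d)=\frac{2}{\rho G}\sum_{i=1}^GZ_ih_i(d),\qquad V(d)=\frac{2}{\rho G}\sum_{i=1}^GZ_ih'_i(d).
\]
The dart \emph{passes} if $F(d)\ge3/4$ and $|V(d)|\le1/5$.
\item \emph{Listeners.} A listener whose list contains exactly one passing dart returns its label. Otherwise they return $\perp$.
\end{enumerate}
\end{framed}

The \emph{height} of a dart $d=(y,u)$ is $s(d)=u-\ell(y)$. Call $d$ \emph{central} if $|s(d)|\le2$, and let $I$ be the set of central darts. The \emph{outcome} $Y^\star$ of the trial is the label of the passing central dart if there is exactly one, and $\perp$ otherwise. It is determined by $\p$, the seed and the speakers' bits.

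\begin{theorem}[Unbiased vote]\label{thm:trial}
Assume~\eqref{eq:params}, and let $\xi=4Ge^{-\Lambda}$. For every $\p$:
\begin{enumerate}
\item[(a)] A listener whose samples are independent of the seed and of the speakers returns $Y^\star$ with probability at least $1-\xi$.
\item[(b)] The law of $Y^\star$ is within total variation distance $\xi$ of $\gamma P_\p+(1-\gamma)\delta_\perp$, for some $\gamma\ge\frac1{125}-2\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the coordinates $(y,s)$, the darts have intensity $\frac1{25}P_\p(y)e^s\,ds$. Therefore
\begin{equation}\label{eq:marking}
\text{\parbox{0.8\linewidth}{the heights form a Poisson process of intensity $\frac1{25}e^s\,ds$, and given the heights, the labels are i.i.d.\ with law $P_\p$.}}
\end{equation}
In particular $\E|I|\le1$. The same computation with $P_{\hat\p_i}$ in place of $P_\p$ gives $\E|\cL_i|\le e^3/25\le1$.

\medskip\noindent\emph{Step 1: a good event.}
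Say that user $i$ \emph{misjudges} a dart $(y,u)$ if it belongs to $\cL_i\cup I$ and $\Delta_i(y)>0.1$. Given the user's samples, the expected number of misjudged darts is at most
\[
\sum_{y\in\cY}\ind{\Delta_i(y)>0.1}\big(P_{\hat\p_i}(y)+P_\p(y)\big).
\]
By Lemma~\ref{lem:est} and Cauchy--Schwarz, the mean of this sum is at most $\sqrt2e^{-\Lambda}+e^{-2\Lambda}\le3e^{-\Lambda}$.

Now condition on the darts, without their signatures, and on all users' samples. Let $J(d)$ be the set of speakers whose list is $\{d\}$. The conditional means of the two scores are
\[
\bar F(d)=\frac{|J(d)|}{G},\qquad\bar V(d)=\frac1{4G}\sum_{i\in J(d)}\clip(\hat s_i(d)).
\]
The terms of each score are conditionally independent. By Hoeffding's inequality, each score differs from its mean by more than $0.05$ with probability at most $2e^{-G\rho^2/3200}\le2e^{-\Lambda}$.

Fix a listener. Let $\mathcal E$ be the event that no speaker misjudges a dart, the listener misjudges no dart, and both scores of every dart on the listener's list are within $0.05$ of their means. Then
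\[
\Pr[\mathcal E^c]\le3(G+1)e^{-\Lambda}+4e^{-\Lambda}\le\xi.
\]

\medskip\noindent\emph{Step 2: the listener is correct.}
On $\mathcal E$, every central dart is on the listener's list. Conversely, let $d$ be a passing dart on that list. Then $\bar F(d)\ge0.7$ and $|\bar V(d)|\le0.25$. Every $i\in J(d)$ has $|\hat s_i(d)-s(d)|\le0.1$. If $|s(d)|>2$, all these estimates would have the same sign and absolute value above $1.9$. That would give $|\bar V(d)|\ge0.7\cdot1.9/4>0.25$, a contradiction. So the passing darts on the list are exactly the passing central darts, which proves (a).

\medskip\noindent\emph{Step 3: the trial often succeeds.}
Consider the event that exactly one dart $d$ has $|s(d)|\le3.1$, and that this dart has $|s(d)|\le1/4$. By~\eqref{eq:marking}, its probability is
\[
\frac{e^{1/4}-e^{-1/4}}{25}\exp\left(-\frac{e^{3.1}-e^{-3.1}}{25}\right)\ge\frac1{125}.
\]
If $\mathcal E$ also holds, every list equals $\{d\}$. Then $\bar F(d)=1$ and $|\bar V(d)|\le0.35/4$, so $d$ passes. Hence $\Pr[Y^\star\ne\perp]\ge\frac1{125}-\xi$.

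\medskip\noindent\emph{Step 4: the vote is unbiased.}
We compare the speakers with ideal ones, who privately send
\[
\sigma_i^\circ=\begin{cases}
\sigma_i&\text{if }I=\emptyset,\\
\big(\frac12h_i(d)+\frac18h'_i(d)s(d)\big)\ind{\cL_i\subseteq I}&\text{if }I=\{d\},\\
0&\text{if }|I|\ge2.
\end{cases}
\]
Let $Y^\circ$ be the outcome computed from the ideal bits. Order the central darts by height. Let $\mathcal H$ record all non-central darts with their signatures, and the heights and signatures of the central darts, but not the labels of the central darts.

The event $\cL_i\subseteq I$ says that no non-central dart is on the list. It is determined by $\mathcal H$ and $\hat\p_i$. So the conditional law of the ideal bits, given the whole seed, depends only on $\mathcal H$. By~\eqref{eq:marking}, the central labels are therefore still i.i.d.\ $P_\p$ given $\mathcal H$ and the ideal bits. These two pieces of information determine which central darts pass. It follows that $Y^\circ$ has law exactly $\gamma P_\p+(1-\gamma)\delta_\perp$ for some $\gamma$.

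It remains to couple the real and ideal bits. Condition on the whole seed, and write $y_d$ for the label of $d$. We claim that
\begin{equation}\label{eq:meangap}
|\E\sigma_i-\E\sigma_i^\circ|\le18\sum_{d\in I}\eta(y_d).
\end{equation}
This is trivial if $I=\emptyset$. If $|I|\ge2$, then $\sigma_i=0$ unless speaker $i$ misjudges a central dart, which has probability at most $10\sum_{d\in I}\eta(y_d)$.

Suppose $I=\{d\}$, and put $\Delta=\Delta_i(y_d)$. Let $\sigma_i'$ be defined like $\sigma_i^\circ$, with the unclipped estimate $\hat s_i(d)$ in place of $s(d)$. If $\Delta\le0.1$, then $d\in\cL_i$ and no clipping occurs, so $\sigma_i=\sigma_i'$. Otherwise $|\sigma_i-\sigma'_i|\le1+\frac12+\frac{2+\Delta}8\le18\Delta$. Finally, the indicator $\ind{\cL_i\subseteq I}$ depends on the samples only through $\hat\p_i$, so
\[
|\E\sigma'_i-\E\sigma_i^\circ|\le\tfrac18\,\E\big|\E[\hat\ell_i(y_d)\mid\hat\p_i]-\ell(y_d)\big|.
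\]
Adding the two errors gives~\eqref{eq:meangap}.

Given the seed, the real bits are independent with means $\rho\E\sigma_i$, and the ideal bits are independent with means $\rho\E\sigma_i^\circ$. We can thus couple them to differ with probability at most $G\cdot\frac\rho2\cdot18\sum_{d\in I}\eta(y_d)$. By~\eqref{eq:marking} and Lemma~\ref{lem:est}, this has mean at most $3Ge^{-\Lambda}\le\xi$. So $Y^\star=Y^\circ$ with probability at least $1-\xi$. Step 3 then gives $\gamma\ge\frac1{125}-2\xi$, which proves (b).
\end{proof}

\section{Every Protocol via Repeated Trials}\label{sec:sim}

\subsection{The simulation}

We now state the general form of our result. Theorem~\ref{thm:main} is the case in which all $m_i$ are equal.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds. Let $\Pi$ be an item-level $\eps$-LDP protocol with $N\ge1$ users and at most $2^b$ outputs. Consider $n$ users with $m_1\le\dots\le m_n$ samples, and let $L=\ln(n/\beta)$ and $K=\lceil C(b+L^2)/\eps^2\rceil$. If $n>K$ and
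\[
\sum_{i=1}^{n-K}m_i\ \ge\ CNL^3,
\]
then these users can $\beta$-simulate $\Pi$ under user-level $\eps$-LDP. If $n<N$, each user sends at most one bit.
\end{theorem}

\begin{proof}
If $n\ge N$, run $\Pi$ with one sample per user. So assume $n<N$. We include the seed of $\Pi$ in our own seed and condition on it. We also extend $\Pi$ indefinitely with users who send a constant message. Then, after any possible prefix $v$ of the transcript, the next $B$ users form a block.

\medskip\noindent\emph{Parameters.}
Let $\Lambda=3L+10\le13L$, let $G$ and $\xi$ be as in Section~\ref{sec:trial}, and let $H=\lceil72(b+\Lambda)/\eps^2\rceil$. For $C$ large enough, $n>K\ge H+1600\lceil\Lambda\rceil G$. In particular $G\le n$, so
\[
\xi\le\frac{\beta}{5000\,n^2},\qquad\frac1{125}-2\xi\ge\frac1{200}.
\]

Reserve the last $H$ users. Going down from user $n-H$, form groups of $G$ consecutive users, leaving fewer than $G$ users unused at the bottom. Let $\mu_t$ be the minimum of $m_{n-K}$ and the smallest sample size in group $t$. Discard the groups with $\mu_t<10^8\Lambda^2$. For each remaining group, set
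\[
M_t=\lfloor\mu_t/4\rfloor,\qquad
B_t=\left\lfloor\frac{M_t}{4\cdot10^6\Lambda^2\eps^2}\right\rfloor\ge\frac{\mu_t}{4\cdot10^7\Lambda^2\eps^2}.
\]
These values satisfy~\eqref{eq:params}.

Charge each user $i\le n-K$ to the first group that lies entirely above them. Group $t$ is charged at most $G$ users, each with $m_i\le\mu_t$. The users charged to discarded groups hold at most $10^8\Lambda^2N$ samples in total. So the remaining groups satisfy $G\sum_t\mu_t\ge CNL^3-10^8\Lambda^2N$. Also $G\eps^2=O(\Lambda)$, and the top $1600\lceil\Lambda\rceil$ groups all have $\mu_t=m_{n-K}$. For $C$ large enough, we obtain
\begin{equation}\label{eq:budget}
\sum_tB_t\ge400N\qquad\text{and}\qquad\sum_tB_t\ge1600\Lambda\max_tB_t.
\end{equation}

\medskip\noindent\emph{The protocol.}
The groups act in increasing order. Group $t$ provides the speakers of trial $t$, which has parameters $M_t,B_t$ and a fresh seed. Every user keeps a private prefix, initially empty. In trial $t$, a user takes the block to be the $B_t$ users of $\Pi$ that follow their own prefix. All users after group $t$ act as listeners, using their first $4M_t$ samples; they have enough because the $m_i$ are sorted. A listener appends the result to their prefix unless it is $\perp$.

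At the end, each reserved user $i$ computes the output $o_i$ of $\Pi$ on the first $N$ messages of their prefix, or a default output if the prefix is too short. The seed contains independent uniform signs $g_i(o)$ for all possible outputs $o$. User $i$ privately sends $g_i(o_i)$ as a bit $Z_i$. The server returns an $o$ that maximizes $\sum_iZ_ig_i(o)$ over the reserved users.

Each user privately sends at most one number, so the protocol is $\eps$-LDP for all datasets.

\medskip\noindent\emph{All users hold the same prefix.}
Consider an auxiliary execution with the same seed, data and private coins. In it, every user is handed the prefix $v_{t-1}$ at trial $t$, where $v_t$ is the concatenation of the outcomes $Y_1^\star,\dots,Y_t^\star$ other than $\perp$. The reserved users are handed the final prefix.

In this execution, a user's samples influence nothing before that user speaks. So Theorem~\ref{thm:trial} applies to each trial, conditionally on all earlier seeds and bits, and with any later user as the listener. There are at most $n^2$ pairs of a trial and a later user. Except with probability $n^2\xi$, the listening rule returns $Y^\star_t$ for all of them. In that case, by induction on $t$, the real and auxiliary executions coincide. It therefore suffices to analyze the auxiliary one.

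\medskip\noindent\emph{The prefix has the right law.}
By Theorem~\ref{thm:trial}(b), at a total cost of $n\xi$ in total variation, we may replace the sequence $(v_t)$ by the following process. At step $t$, toss a coin whose heads probability is at least $1/200$ and depends only on $t$ and $v_{t-1}$. On heads, append $B_t$ messages drawn from their true conditional law given $v_{t-1}$.

The coins depend only on messages already revealed. So this process is equivalent to drawing a transcript of $\Pi$ in advance and revealing it in pieces. The revealed length stochastically dominates $\sum_tB_t\zeta_t$, where the $\zeta_t$ are independent Bernoulli$(1/200)$ variables. By~\eqref{eq:budget} and Chernoff's bound, it is at least $N$ except with probability $e^{-\Lambda}$. The common value $o^\star$ computed by the reserved users is therefore within total variation distance $n\xi+e^{-\Lambda}$ of the output of $\Pi$.

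\medskip\noindent\emph{The server recovers the output.}
Given $o^\star$, the average of $Z_ig_i(o)$ over the reserved users has mean $\rho$ if $o=o^\star$, and mean $0$ otherwise. By Hoeffding's inequality at threshold $\rho/2$, the server errs with probability at most $2^be^{-H\rho^2/8}\le e^{-\Lambda}$.

The total error is at most $n^2\xi+n\xi+2e^{-\Lambda}\le\beta$.
\end{proof}

\subsection{Preserving the number of rounds}

Blocks within one round of $\Pi$ do not depend on each other, so their trials can run in parallel.

\begin{theorem}\label{thm:rounds}
Let $\Pi$ be an $R$-round item-level $\eps$-LDP protocol with $N$ users and at most $2^b$ outputs. Then $n$ users with $m$ samples each can $\beta$-simulate $\Pi$ under user-level $\eps$-LDP in $R+1$ rounds, whenever
\[
n\ge C\left(\frac{NL^4}{m}+\frac{b+RL^2}{\eps^2}\right),
\]
where $L=\ln(n/\beta)$ and $C$ is an absolute constant.
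\end{theorem}

\begin{proof}
Take $\Lambda,G,H,\xi$ as above. If $m<10^8\Lambda^2$, the hypothesis gives $n\ge N$, and we run $\Pi$ itself. Otherwise let $M=\lfloor m/4\rfloor$ and $B=\lfloor M/(4\cdot10^6\Lambda^2\eps^2)\rfloor$. Cut each round of $\Pi$ into segments of at most $B$ users. This gives at most $N/B+R$ segments. Given the seed of $\Pi$ and the messages of earlier rounds, the segments of one round are independent blocks.

In round $r$, run $\lceil200\Lambda\rceil$ trials in parallel for each segment of round $r$ of $\Pi$, with fresh speakers and seeds. Users in later rounds listen to all of them. For each segment they keep the first result other than $\perp$, or a fixed element of the block's support if there is none. In round $R+1$, the $H$ reserved users send the output as before. The number of users is at most $(N/B+R)\lceil200\Lambda\rceil G+H$, which is at most $n$ for $C$ large enough.

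The analysis uses the same auxiliary execution. It agrees with the real one except with probability $n^2\xi$. Replacing all outcomes by the mixtures of Theorem~\ref{thm:trial}(b) costs $n\xi$. After that replacement, all trials of a given segment fail with probability at most $e^{-\Lambda}$. Otherwise the first success has exactly the right law, independently across the segments of the round. The total error is at most $n^2\xi+n\xi+(n+1)e^{-\Lambda}\le\beta$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:apps}]
We apply Theorem~\ref{thm:main} with $\beta=1/6$ to an item-level protocol with error at most $1/6$. For (a), obtain this error by a constant number of repetitions, and take $b=1$. For (b), answer each query by randomized response with $O(\log T/(\tau^2\eps^2))$ fresh users~\cite{KLNRS11}. For (c), use the protocol of Pour, Ashtiani and Asoodeh~\cite{PAA24}. For any constant error probability, it achieves the guarantee $9\,\mathrm{OPT}+\alpha$ with $O(k/(\alpha^2\eps^2))$ item-level users. Here $b=\log_2k$.
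\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The number of users}

The term $b/\eps^2$ cannot be improved. If $\p$ is an unknown point mass on $2^b$ symbols, additional samples are useless, and identifying $\p$ takes $\Omega(b/\eps^2)$ users by Fano's inequality~\cite{KBY24}. For the other term we use a standard contraction argument (see~\cite{DR19,ACST23}), which we include for completeness.

For $\theta\in(0,1]$, let $\p_0$ be uniform on $\{\pm1\}^k$, and let $\p_j(x)=\p_0(x)(1+\theta x_j)$ for $1\le j\le k$.

\begin{lemma}\label{lem:kl}
If a user-level $\eps$-LDP protocol distinguishes $\p_0$ from each $\p_j$ with success probability $2/3$, then
\[
\sum_{i=1}^n\min\left\{1,\frac{(1+\theta^2)^{m_i}-1}{k}\right\}\ge\frac{2}{81\eps^2}.
\]
\end{lemma}

\begin{proof}
Fix a user with $m$ samples, the seed and the earlier messages. Let $a_j$ be the law of the user's message under $\p_j$. Privacy gives $a_j\ge a_0/e$ and $|W(y\mid x)-a_0(y)|\le(e^\eps-1)a_0(y)$ for all $x,y$. In particular, $|a_j(y)-a_0(y)|\le(e^\eps-1)a_0(y)$.

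The functions $\phi_j=\p_j^{\otimes m}/\p_0^{\otimes m}-1$ are centered and orthogonal in $L^2(\p_0^{\otimes m})$, with squared norm $\nu=(1+\theta^2)^m-1$. Since $a_j(y)-a_0(y)=\langle W(y\mid\cdot)-a_0(y),\phi_j\rangle$, Bessel's inequality gives
\[
\sum_{j=1}^k(a_j(y)-a_0(y))^2\le\nu(e^\eps-1)^2a_0(y)^2.
\]
Bounding KL divergence by $\chi^2$ divergence, and using $e(e^\eps-1)^2\le9\eps^2$, we get
\[
\frac1k\sum_{j=1}^k\KL(a_0\|a_j)\le9\eps^2\min\{1,\nu/k\}.
\]
Sum over the users with the chain rule. By Pinsker's inequality, the divergence between the transcripts under $\p_0$ and $\p_j$ must be at least $2/9$ for every $j$.
\end{proof}

Take $k=1$. This is the problem of testing the bias of a coin, which $N=\Theta(1/(\theta^2\eps^2))$ item-level users solve by randomized response.

\begin{proposition}\label{prop:coin}
Let $K'=\lfloor1/(81\eps^2)\rfloor$. If users with $m_1\le\dots\le m_n$ samples solve this problem under user-level $\eps$-LDP, then
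\[
\sum_{i\le n-K'}m_i\ge\frac1{162\,\theta^2\eps^2}=\Omega(N).
\]
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:kl}, bound the last $K'$ terms by $1$. Bound each other term by $2m_i\theta^2$.
\end{proof}

Lemma~\ref{lem:kl} also completes the proof of Corollary~\ref{cor:apps}(c). Take $k-1$ coordinates and $\theta=3\alpha$. The $k$ distributions $\p_0,\dots,\p_{k-1}$ are at pairwise distance $\theta/2>\alpha$, so a selection protocol must identify the true one. When $m\theta^2\le1$, the lemma gives $n=\Omega(k/(m\alpha^2\eps^2))$.

\subsection{The number of rounds}

\begin{theorem}\label{thm:nonint}
Let $\eps=1$ and $D=2^r$, with $r$ large enough. There is a testing problem that a non-interactive item-level protocol solves with $O(D)$ users, but for which every non-interactive user-level protocol needs $\Omega(D/r)$ users whenever $m\le D/(16r^4)$. This holds even with a public seed.
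\end{theorem}

\begin{proof}
Identify $\{1,\dots,D\}$ with $\{\pm1\}^r$, and let $\tau^2=r^2/D$. An instance is a table $a\in\{\pm1\}^D$ and an address $j\in\{\pm1\}^r$. A sample consists of $a$ itself and a vector in $\{\pm1\}^r$ with independent coordinates and mean $\tau j$. The task is to output $a_j$ with probability $2/3$.

For the item-level protocol, assign a constant number of users to each entry of $a$, and $O(\log r/\tau^2)$ users to each coordinate of the vector. Each user privately sends the assigned bit. By majority votes, the server recovers $j$ and then $a_j$. This takes $O(D)$ users.

Now fix a non-interactive user-level protocol with $n\le D$ users. A user's data is $(a,z)$ with $z\in\{\pm1\}^{r\times m}$. Let $Q_j$ be the law of $z$. Its density with respect to the uniform distribution is
\[
\Gamma_j(z)=\prod_{k,l}(1+\tau j_kz_{kl})\le\exp\Big(\tau\sum_{k,l}j_kz_{kl}\Big).
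\]
We have $\tau^2rm\le1/(16r)$, so Hoeffding's inequality gives $Q_j(\Gamma_j>e)\le e^{-1/(8\tau^2rm)}\le D^{-2}$. Let $Q_j'$ be $Q_j$ conditioned on $\Gamma_j\le e$. It is within distance $D^{-2}$ of $Q_j$, and its density $\Gamma'_j$ is at most $3$.

Draw $a$ uniformly, and draw the seed $U$. For each user $i$, draw $6r$ uniform matrices $z^{i,t}$ and independent messages $Y^{i,t}\sim W_i(\cdot\mid(a,z^{i,t}),U)$. Let $\mathcal M$ consist of $U$ and all these matrices and messages. The messages are independent given $a$, $U$ and the matrices. By privacy, each reveals at most one nat about $a$. Hence $I(a;\mathcal M)\le6rn$.

On the other hand, $\mathcal M$ lets us guess any entry $a_j$. Accept each pair $(z^{i,t},Y^{i,t})$ with probability $\Gamma'_j(z^{i,t})/3$, and keep the first accepted pair of each user. A user has no accepted pair with probability $(2/3)^{6r}\le D^{-3}$. Otherwise the matrix kept has law $Q_j'$. So the messages kept, together with $U$, are within distance $2/D$ of a true execution on $(a,j)$. The server's rule then returns $a_j$ with probability at least $0.6$.

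The entries of $a$ are independent, so Fano's inequality gives $I(a;\mathcal M)\ge\sum_jI(a_j;\mathcal M)=\Omega(D)$. Therefore $n=\Omega(D/r)$.
\end{proof}

\section{Conclusion}

For $\eps\le1$ and up to logarithmic factors, $m$ samples per user are always at least as useful as $m$ times more users, provided there are enough users to communicate the answer. Every sequentially interactive item-level upper bound thus yields a user-level one, at the price of one more round. What remains specific to each task is whether the gain can be more than linear.

\paragraph{Future work.}
We do not know whether the factor $L^3$ can be replaced by a constant. Our users search over exponentially many blocks and share an infinite seed, so an efficient simulation would be of real interest. The theorem does not cover fully interactive protocols, in which users speak repeatedly and which can be exponentially stronger~\cite{JMR20}. Finally, our analysis uses that all users sample from the same distribution. It is open how much of the speed-up survives when their distributions differ.

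\appendix
\section{Deferred Proofs}

\subsection{The log-likelihood estimator}\label{app:est}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Split the samples into four batches of size $M$. Let $\hat\p_0=\hat\p$, $\hat\p_1$ and $\hat\p_2$ be the empirical distributions of the first three, and let $x_1,\dots,x_M$ be the fourth.

\medskip\noindent\emph{The estimator.}
Fix $y\in\cY$, and write $w_j=w_j^y$. Put
\[
g_j(x)=\frac{w_j(x)}{\hat\p_0[w_j]}-1,\qquad z_j=\p[g_j].
\]
The user can compute $g_j$. By privacy, $1+g_j(x)\in[1/e,e]$ for all $x$. The correction that we need to estimate is
\[
\ell(y)-\tilde\ell(y)=\sum_{j=1}^B\ln(1+z_j).
\]
For $1+z\in[1/e,e]$, we have $\ln(1+z)=z-z^2\kappa(z)$, where
\[
\kappa(z)=\int_0^1\frac{t\,dt}{1+tz}=\int_0^1\frac t3\sum_{k=0}^\infty\left(\frac{2-tz}3\right)^kdt.
\]
The ratio of this geometric series lies in $[0,8/9]$, so $0\le\kappa(z)\le3/2$. We truncate the series and replace its powers by products over distinct samples:
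\begin{align*}
\hat\kappa_j&=\int_0^1\frac t3\sum_{k=0}^M\ \prod_{i=1}^k\frac{2-tg_j(x_i)}3\,dt\ \in[0,3/2],\\
\hat\ell(y)&=\tilde\ell(y)+\sum_{j=1}^B\Big(\hat\p_1[g_j]-\hat\p_1[g_j]\,\hat\p_2[g_j]\,\hat\kappa_j\Big).
\end{align*}
Given $\hat\p_0$, the three factors $\hat\p_1[g_j]$, $\hat\p_2[g_j]$ and $\hat\kappa_j$ are independent. The first two have mean $z_j$. The third has mean within $\frac32(8/9)^M\le\frac32e^{-\Lambda}$ of $\kappa(z_j)$, since $M\ge9\Lambda$. Therefore
\begin{equation}\label{eq:bias}
\big|\E[\hat\ell(y)\mid\hat\p_0]-\ell(y)\big|\le\tfrac32e^{-\Lambda}\sum_jz_j^2.
\end{equation}

\medskip\noindent\emph{A pointwise error bound.}
Let $f_j=w_j/\p[w_j]-1$, and let $u_{aj}=\hat\p_a[f_j]$ for $a\in\{0,1,2\}$. Then $\p[f_j]=0$, $|f_j|\le e^\eps-1\le2\eps$, and $1+u_{aj}\in[1/e,e]$. In these terms,
\[
\tilde\ell(y)-\ell(y)=\sum_j\ln(1+u_{0j}),\qquad
z_j=\frac{-u_{0j}}{1+u_{0j}},\qquad
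\hat\p_a[g_j]=\frac{u_{aj}-u_{0j}}{1+u_{0j}}.
\]
Let $Q_j=u_{0j}^2+u_{1j}^2+u_{2j}^2$. The identities above give
\begin{align*}
|\ln(1+u_{0j})-u_{0j}|&\le\tfrac32Q_j,\\
|\hat\p_1[g_j]-(u_{1j}-u_{0j})|&\le e\,|u_{0j}|\,|u_{1j}-u_{0j}|\le5Q_j,\\
|\hat\p_1[g_j]\,\hat\p_2[g_j]\,\hat\kappa_j|&\le\tfrac32e^2\,|u_{1j}-u_{0j}|\,|u_{2j}-u_{0j}|\le23Q_j.
\end{align*}
Writing $A_a=\sum_ju_{aj}$, we conclude that
\begin{equation}\label{eq:pointwise}
\Delta(y)\le2|A_0|+|A_1|+30\sum_jQ_j.
\end{equation}

\medskip\noindent\emph{Moments.}
Now let $y=Y\sim P_\p$ be independent of the samples. Put $\delta=\eps\sqrt{B/M}$, so that $\delta\le1/(2000\Lambda)$ by~\eqref{eq:params}.

For each fixed $x$, the sequence $f_j(x)$ is a martingale difference sequence in $Y$. Indeed, given $Y_{<j}$, the message $Y_j$ equals $y_j$ with probability $\p[W_j(y_j\mid\cdot,Y_{<j})]$, and so
\[
\E[f_j(x)\mid Y_{<j}]=\sum_{y_j}W_j(y_j\mid x,Y_{<j})-1=0.
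\]
Let $S=\sum_jf_j$. Lemma~\ref{lem:mart} gives $\|S(x)\|_r\le2\eps\sqrt{rB}$ for every $x$ and every $r\ge2$. The same bound then holds for an independent $x\sim\p$.

Given $Y$, the values of $S$ on the samples of one batch are independent with mean zero. They are thus martingale differences for a filtration that reveals $Y$ first. The same is true of the values of $f_j$. Since $A_a=\hat\p_a[S]$, a second application of Lemma~\ref{lem:mart} gives
\begin{equation}\label{eq:moments}
\|A_a\|_r\le2r\delta,\qquad\|u_{aj}^2\|_r=\|u_{aj}\|_{2r}^2\le\frac{8r\eps^2}{M}.
\end{equation}

Take $r=2\Lambda$. By~\eqref{eq:pointwise} and~\eqref{eq:moments},
\[
\|\Delta(Y)\|_r\le6r\delta+720r\delta^2\le0.01.
\]
Markov's inequality yields $\Pr[\Delta(Y)>0.1]\le10^{-r}\le e^{-2\Lambda}$, which is the first claim. It also yields
\[
\E\big[\Delta(Y)\ind{\Delta(Y)>0.1}\big]\le10^{r-1}\cdot100^{-r}\le e^{-\Lambda}/2.
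\]
Moreover, $\sum_j\E z_j^2\le e^2\sum_j\E u_{0j}^2\le4e^2\delta^2$. So the right side of~\eqref{eq:bias} has mean at most $e^{-\Lambda}/2$. Adding these two bounds gives $\E\,\eta(Y)\le e^{-\Lambda}$, the third claim.

Finally, $P_{\hat\p}(Y)/P_\p(Y)=\prod_j(1+u_{0j})\le e^{A_0}$, and $\E A_0=0$. Using~\eqref{eq:moments} for all integers $r\ge2$, and $r!\ge(r/e)^r$, we get
\[
\E\,e^{2A_0}\le1+\sum_{r\ge2}\frac{(4r\delta)^r}{r!}\le1+\sum_{r\ge2}(4e\delta)^r\le2.
\]
This is the second claim.
\end{proof}

\end{document}
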